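# Detecting Cosmological Phase Transitions with Taiji without a Galactic Foreground Template: Sensitivity and Parameter Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Taiji can detect the gravitational wave background of a first-order phase transition without a model for either the spectrum or the sky distribution of the Galactic foreground. For any finite number of distinguishably modulated populations with frequency-independent skies, the data fix the isotropic spectrum up to multiples of the foreground spectra, and this ambiguity cannot be removed. We construct an estimator that calibrates the foreground from its own orbital modulation, and we derive its variance and a Cramér–Rao bound. For a benchmark Galaxy its error is within 11% of that bound. For peak frequencies from 1.2 to 10 mHz, the $5\sigma$ threshold is $\Omega_{\rm PT}\simeq(2\text{–}5)\times10^{-12}$, three to seven times below the $1.4\times10^{-11}$ quoted earlier with a foreground template. From 2.4 to 10 mHz, the peak frequency is measured to 10% for $\Omega_{\rm PT}\gtrsim7\times10^{-12}$, compared with the earlier $1.1\times10^{-10}$. The forecasts are analytic, large-sample results, and we quantify their dependence on the assumption of a frequency-independent sky.

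## I. Introduction

Space-based interferometers will open the millihertz band of gravitational waves (GWs). Among their cosmological targets is the stochastic GW background (SGWB) of a first-order phase transition (FOPT) near the electroweak scale [1,2]. The Standard Model has no such transition, so a detection would reveal new physics.

Taiji [3] will see this signal behind two foregrounds: unresolved Galactic double white dwarfs (DWDs) and extragalactic compact binaries (ECBs). Huang, Chen and Huang [4] described the first by a stationary broken power law with four parameters. They found robust detection for $\Omega_{\rm PT}\gtrsim1.4\times10^{-11}$ over most of the band, and 10% precision on the peak frequency for $\Omega_{\rm PT}\gtrsim1.1\times10^{-10}$. Liang et al. [5] used the same template with a more realistic detector and recovered a signal of $3\times10^{-12}$ at 5.6 mHz. Such templates are fragile. The true spectrum depends on the binary population and on source subtraction, and a cosmological signal itself changes which binaries are resolved [6].

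Earlier studies have used the orbital modulation of the Galactic signal to help the separation [7,8]. Hindmarsh et al. [9] fitted free modulation harmonics together with a spectral template and obtained a modest gain for FOPTs. Ref. [10] also found little gain when the modulation depths are unknown. Other work models the Galactic sky [11,12]. Jiang and Huang [13] take the sky from the resolved binaries in Taiji mock data and then estimate the foreground spectrum. Every search that we know of thus supplies a spectral template, a model or proxy for the sky, or both.

In this paper we supply neither. The modulated part of the data contains no isotropic signal, so it measures the shape of the foreground spectrum. Only one constant per population remains unknown, and we fit it together with the signal. The product form of the foreground is taken from Refs. [9,14]. Learning a foreground from the data is familiar in microwave background analysis [15], and our fit is related to the instrumental-variable method of Anderson and Rubin [16]. Our contributions are the exact ambiguity of this problem, a nearly optimal estimator for it, and the resulting reach of Taiji.

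Section II describes the signal, noise and foregrounds. Section III derives the estimator, the bound and the forecasts. Section IV discusses their scope.

## II. Model components

We keep the signal, instrument, observing time and mean foreground levels of Ref. [4]. We write $F=f/{\rm mHz}$ and express all spectra as energy densities.

### A. SGWB from FOPTs

The signal is $\Omega_{\rm PT}\mathcal P(f)$, with the sound-wave shape [2]

$$
\mathcal P(f)=\left(\frac{f}{f_{\rm PT}}\right)^3\left[\frac{7}{4+3(f/f_{\rm PT})^2}\right]^{7/2}. \tag{1}
$$

Its derivative with respect to the peak frequency is

$$
\mathcal D\equiv\frac{\partial\mathcal P}{\partial\ln f_{\rm PT}}=\frac{12\,(f^2-f_{\rm PT}^2)}{4f_{\rm PT}^2+3f^2}\,\mathcal P. \tag{2}
$$

### B. Taiji noise model

We use the A and E channels of an equilateral constellation with arms of $3\times10^6$ km. Let $x=f/(15.90\ {\rm mHz})$ and $C=\cos x$. The isotropic response of either channel is $16x^2\sin^2x\,(9/20)\rho(x)$, where [17]

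$$
\rho\simeq1-0.3353x^2+0.04685x^4-0.00372x^6 .
$$

We divide the noise spectra of Ref. [4] by this response and multiply by $4\pi^2f^3/3H_0^2$, with $H_0=67.4\ {\rm km\,s^{-1}Mpc^{-1}}$. The acceleration and optical noises become

$$
\Omega_{\rm acc}=\frac{23.60\times10^{-12}}{F}\left(1+\frac{0.16}{F^2}\right)\left(1+\frac{F^4}{4096}\right)\frac{1+C+C^2}{3\rho}, \tag{3}
$$

$$
\Omega_{\rm oms}=0.06538\times10^{-12}\left(F^3+\frac{16}{F}\right)\frac{2+C}{3\rho}. \tag{4}
$$

The amplitude of $\Omega_{\rm acc}$ is a free parameter. That of $\Omega_{\rm oms}$ is measured to about $3\times10^{-4}$ [4], thanks to the many modes at higher frequencies. We hold it fixed and bound the effect of doing so below.

There are 94 segments with resolution $10^{-6}$ Hz. The two channels therefore provide $1.88\times10^5$ complex Fourier modes per mHz. As in Ref. [4], the modes are Gaussian and independent between frequencies and segments.

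### C. DWD foreground

At frequency $f$ and in segment $t$, we write the covariance of the A and E coefficients as

$$
\Sigma(f,t)=I(f)\,\mathbb 1+\sum_{i=1}^{p}g_i(f)\,M_i(t). \tag{5}
$$

Here $I$ collects the noise and the isotropic backgrounds. Population $i$ has an **arbitrary unknown spectrum** $g_i\ge0$. Its **unknown sky** determines the positive semidefinite $2\times2$ matrix $M_i(t)$.

Equation (5) holds in the long-wavelength limit when the sky of each population is independent of frequency. The model of Ref. [9] is the case $p=1$ with a template for $g_1$. We call a decomposition *admissible* if $\mathbb 1,M_1,\dots,M_p$ are linearly independent as functions of time. This means that no combination of the populations looks isotropic.

The modulation is strong. For an unpolarized source whose direction has cosine $\nu$ with the detector normal,

$$
\tfrac12{\rm tr}\,M\propto1+6\nu^2+\nu^4 .
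$$

In the ecliptic, close to which the Galactic centre lies, $\nu^2=\frac38(1+\cos\psi)$, where the phase $\psi$ advances by $2\pi$ every half year. Then

$$
1+6\nu^2+\nu^4=\frac{443+324\cos\psi+9\cos2\psi}{128}.
$$

The semiannual depth of such a source is $324/443=0.73$. The extent of the Galaxy reduces it to about one half [9,14].

For numerical forecasts only, we take one population with

$$
M=(1+b\cos\psi)\,\mathbb 1,\qquad b^2=\frac27\quad(b\simeq0.53), \tag{6}
$$

and with the spectrum injected in Ref. [4],

$$
g=\Omega_{\rm DWD}=\frac{208.3\times10^{-12}\,F^{1/2}}{1+(F/1.521)^{6.2}}. \tag{7}
$$

The estimator is given neither $b$ nor Eq. (7).

### D. ECB foreground

The extragalactic background is a power law with free amplitude and slope. Its injected value is [4]

$$
\Omega_{\rm ECB}=2.105\times10^{-12}F^{2/3}.
$$

The isotropic term is thus

$$
I(f;\theta)=\Omega_{\rm acc}+\Omega_{\rm oms}+\Omega_{\rm ECB}+\Omega_{\rm PT}\mathcal P, \tag{8}
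$$

where $\theta$ contains the acceleration amplitude, the two ECB parameters and $\Omega_{\rm PT}$.

## III. Methodology and Results

**Identifiability.** Suppose that $\Sigma$ has two admissible decompositions, with isotropic parts $I$ and $I'$ and possibly different numbers of populations. Then

$$
I'-I\in{\rm span}\{g_1,\dots,g_p\}. \tag{9}
$$

Conversely, $I-\sum_i\epsilon_ig_i$ is the isotropic part of an admissible decomposition for any constants $\epsilon_i\ge0$.

To prove Eq. (9), use the admissibility of the second decomposition to choose a linear functional $\ell$ with $\ell(\mathbb 1)=1$ and $\ell(M_i')=0$ for all $i$. Applying it to both forms of $\Sigma$ gives

$$
I'(f)=I(f)+\sum_i\ell(M_i)\,g_i(f).
$$

For the converse, add a uniform component to each sky, $M_i\to M_i+\epsilon_i\mathbb 1$, and subtract $\sum_i\epsilon_ig_i$ from $I$. This preserves both $\Sigma$ and admissibility.

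Complete ignorance of the foreground therefore costs exactly $p$ spectral directions. A signal shaped like the foreground is lost, consistent with the blind region found in Ref. [9]. Any signal outside the span of these directions and the isotropic nuisance directions is locally identifiable.

**The estimator.** We divide the spectrum into bands $k$, narrow enough for the spectra to be constant in each. Band $k$ holds $n_k$ modes in total. Let $X_k(t)$ be its mean A and E power in segment $t$, and let $\langle\cdot\rangle$ denote the average over the observed segments.

Choose fixed functions $\chi(t)$ and $\boldsymbol\phi(t)=(\phi_1,\dots,\phi_p)$ of zero average, and form

$$
Y_k=\langle(1+\chi)X_k\rangle,\qquad \mathbf Z_k=\langle\boldsymbol\phi X_k\rangle .
$$

Define $\tau_i=\frac12{\rm tr}M_i$, and suppose that the $p$ vectors $\mathbf z_i=\langle\boldsymbol\phi\,\tau_i\rangle$ are linearly independent. Then one vector $\boldsymbol\lambda$, **the same in every band**, satisfies

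$$
{\rm E}\,[Y_k-\boldsymbol\lambda\cdot\mathbf Z_k]=I_k,\qquad
{\rm Var}\,[Y_k-\boldsymbol\lambda\cdot\mathbf Z_k]=\frac{\mathcal V_k}{n_k}, \tag{10}
$$

where

$$
\mathcal V_k=\left\langle w^2\,\tfrac12{\rm tr}\,\Sigma_k^2\right\rangle,\qquad w=1+\chi-\boldsymbol\lambda\cdot\boldsymbol\phi .
$$

To see this, note that

$$
{\rm E}Y_k=I_k+\sum_ig_{ik}\langle(1+\chi)\tau_i\rangle,\qquad {\rm E}\mathbf Z_k=\sum_ig_{ik}\mathbf z_i .
$$

The linear system $\boldsymbol\lambda\cdot\mathbf z_i=\langle(1+\chi)\tau_i\rangle$ has a unique solution, and it does not involve the spectra. This gives the mean. The variance follows from ${\rm Var}(d^\dagger d)={\rm tr}\,\Sigma^2$ for a complex Gaussian vector $d$, summed over independent modes. Both identities hold for any sample size and any pattern of missing segments.

We estimate $\theta$ and $\boldsymbol\lambda$ together by minimizing

$$
Q=\sum_k\frac{n_k}{\hat{\mathcal V}_k}\left[Y_k-\boldsymbol\lambda\cdot\mathbf Z_k-I_k(\theta)\right]^2 . \tag{11}
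$$

The weights $\hat{\mathcal V}_k$ are computed from the sample covariances and a preliminary unweighted fit of $\boldsymbol\lambda$. The amplitude $\Omega_{\rm PT}$ may take either sign in the fit.

Introduce the inner product

$$
(a,a')=\sum_k\frac{n_k\,a_ka'_k}{\mathcal V_k}.
$$

Let $\perp$ denote projection orthogonal to

$$
\Omega_{\rm ECB},\quad \Omega_{\rm ECB}\ln f,\quad g_1,\dots,g_p,\quad \Omega_{\rm acc}. \tag{12}
$$

Assume that these vectors and $\mathcal P$ are linearly independent. As the mode numbers grow at fixed bands, the solution near the true parameters is asymptotically normal and centred on them. At fixed $f_{\rm PT}$, the error on $\Omega_{\rm PT}$ is

$$
\sigma=\frac1{\|\mathcal P_\perp\|}. \tag{13}
$$

If $f_{\rm PT}$ is also fitted, $\Omega_{\rm PT}\neq0$, and $\mathcal D$ is independent of the other vectors, then

$$
\sigma(\ln f_{\rm PT})=\frac{s_f}{\Omega_{\rm PT}},\qquad
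s_f^{-2}=\|\mathcal D_\perp\|^2-\sigma^2(\mathcal P_\perp,\mathcal D_\perp)^2 . \tag{14}
$$

We now derive these formulas. The normal equations of Eq. (11) are smooth in the data and the parameters. When the data equal their means, Eq. (10) shows that the true parameters solve them with zero residual. Their Jacobian there is proportional to the Gram matrix of the vectors $\partial I/\partial\theta$ and the components of ${\rm E}\mathbf Z$.

Because the $\mathbf z_i$ are independent, the components of ${\rm E}\mathbf Z$ span the same space as the $g_i$. The Gram matrix is therefore invertible, and the implicit function theorem gives a unique nearby solution. Near it, the residual in band $k$ is

$$
e_k-\delta\boldsymbol\lambda\cdot{\rm E}\mathbf Z_k-\delta\theta\cdot\partial_\theta I_k+O_P(n^{-1}),
$$

where $e_k=Y_k-\boldsymbol\lambda\cdot\mathbf Z_k-I_k$ is evaluated at the true parameters. Errors in the weights enter only at second order, since the mean residual vanishes.

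The $e_k$ are independent and asymptotically normal, with the variances in Eq. (10). The leading-order problem is thus weighted linear regression, whose covariance is the inverse Gram matrix. Its Schur complements are Eqs. (13) and (14).

**The benchmark variance.** For Eq. (6), with $\psi$ uniformly sampled, we choose $\phi=\cos\psi$ and $\chi=\cos2\psi$. Then $\lambda=2/b$. The phase of $\psi$ can be fixed from the position of the Galactic centre, since a phase error only lowers the effective depth and leaves Eq. (10) intact.

Let $\Omega_{\rm tot}=I+g$ and $\gamma=g/\Omega_{\rm tot}$. Expanding the product gives

$$
w\,(1+b\gamma\cos\psi)=(1-\gamma)(1+\cos2\psi)+\left(\frac{3b\gamma}2-\frac2b\right)\cos\psi+\frac{b\gamma}2\cos3\psi .
$$

Its mean square is

$$
V\equiv\frac{\mathcal V}{\Omega_{\rm tot}^2}=\frac2{b^2}+\frac32-6\gamma+\left(\frac32+\frac{5b^2}4\right)\gamma^2
=\frac{17}2-6\gamma+\frac{13}7\gamma^2 . \tag{15}
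$$

The variance penalty falls from 8.5 where the foreground is weak to 4.4 where it dominates.

**Near optimality.** Consider one population, and any regular estimator that uses the same A and E data. Allow it to know $M(t)$ up to a constant multiple of $\mathbb 1$. Its asymptotic errors are bounded below by Eqs. (13) and (14), with $1/\mathcal V_k$ replaced by

$$
J_k=\frac{\langle\mu^{-2}\rangle-\langle\mu^{-1}\rangle^2}{\langle(1-I_k/\mu)^2\rangle}. \tag{16}
$$

Here $\mu$ runs over the eigenvalues of $\Sigma_k(t)$, and the average includes both eigenvalues.

For the derivation, note that the allowed perturbations are $\delta\Sigma_k=\delta I_k\,\mathbb 1+\delta g_k\,M$. The unknown multiple of $\mathbb 1$ contributes a term proportional to $g_k$ to $\delta I_k$. These perturbations commute with $\Sigma_k$, so the Fisher information per mode is

$$
\left\langle\left[\frac{\delta I_k}{\mu}+\frac{\delta g_k}{g_k}\left(1-\frac{I_k}{\mu}\right)\right]^2\right\rangle .
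$$

Each $\delta g_k$ is free. Minimizing over it leaves $\delta I_k^2$ times the Gram determinant of $1/\mu$ and $1-I_k/\mu$, divided by $\langle(1-I_k/\mu)^2\rangle$. That determinant equals the one of $1/\mu$ and $1$, which is the numerator of Eq. (16). Minimizing over the remaining nuisance parameters gives the projection (12), and the Cramér–Rao bound completes the argument.

For the benchmark, put $s=(1-b^2\gamma^2)^{1/2}$. Then $\langle\Omega_{\rm tot}/\mu\rangle=1/s$ and $\langle\Omega_{\rm tot}^2/\mu^2\rangle=1/s^3$, so

$$
V_{\min}\equiv\frac1{J\Omega_{\rm tot}^2}
=s^3+\frac{(1-\gamma-s^2)^2}{1-s}
=s^3+\frac{(1+s)(1-b^2\gamma)^2}{b^2}. \tag{17}
$$

For $b^2=2/7$ and $0\le\gamma\le1$, we have $s\ge1-0.155\gamma^2$ and $s^3\ge1-3\gamma^2/7$. Hence $V_{\min}\ge8-4\gamma-0.4\gamma^2$, and

$$
1.22\,V_{\min}-V\ \ge\ 1.26+1.12\gamma-2.35\gamma^2\ >\ 0 .
$$

This holds in every band. Our errors on both amplitude and peak frequency are therefore **within 11% of the smallest possible**, for every signal shape and foreground spectrum with the modulation (6).

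**Sensitivity.** We evaluate the inner products in the limit of narrow bands, using the midpoint rule in $\ln f$. The nodes are

$$
F_j=0.4\times25^{j/9},\qquad j=-6,\dots,11 .
$$

They cover 0.04–24 mHz with step $h=0.3577$. The nodes $j=0,\dots,9$ are the peak frequencies studied in Ref. [4].

Each node carries $n_j=1.88\times10^5hF_j$ modes. With $u_j=(n_j/V_j)^{1/2}/\Omega_{{\rm tot},j}$, the inner product is $\sum_ju_j^2a_ja'_j$. Table I lists the inputs at $\Omega_{\rm PT}=0$. No simulated data are used, and we do not bound the quadrature error rigorously.

*Table I. Spectra in units of $10^{-12}$ and weights in units of $10^{12}$. The last column is $r_j=u_j\mathcal P_{\perp j}$ for $f_{\rm PT}=1.17$ mHz.*

| $F_j$ | $\Omega_{\rm acc}$ | $\Omega_{\rm oms}$ | $\Omega_{\rm DWD}$ | $\Omega_{\rm ECB}$ | $u_j$ | $r_j$ |
|---|---|---|---|---|---|---|
| 0.0468 | 37380 | 22.4 | 45.1 | 0.273 | 0.00051 | −0.032 |
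| 0.0669 | 12960 | 15.6 | 53.9 | 0.347 | 0.00177 | −0.038 |
| 0.0957 | 4559 | 10.9 | 64.4 | 0.440 | 0.00597 | −0.047 |
| 0.137 | 1647 | 7.65 | 77.1 | 0.559 | 0.01929 | −0.062 |
| 0.196 | 625.0 | 5.35 | 92.2 | 0.709 | 0.0569 | −0.094 |
| 0.280 | 256.8 | 3.74 | 110.2 | 0.901 | 0.1407 | −0.157 |
| 0.400 | 118.0 | 2.62 | 131.7 | 1.143 | 0.2668 | −0.243 |
| 0.572 | 61.41 | 1.84 | 157.2 | 1.451 | 0.3882 | −0.286 |
| 0.818 | 35.74 | 1.32 | 184.5 | 1.841 | 0.4786 | −0.254 |
| 1.170 | 22.52 | 1.00 | 188.4 | 2.337 | 0.6063 | −0.215 |
| 1.673 | 14.92 | 0.933 | 96.25 | 2.966 | 1.333 | 0.043 |
| 2.392 | 10.19 | 1.337 | 18.39 | 3.765 | 4.955 | 0.757 |
| 3.420 | 7.173 | 2.944 | 2.522 | 4.779 | 9.941 | 0.123 |
| 4.890 | 5.450 | 7.988 | 0.330 | 6.066 | 9.975 | −0.462 |
| 6.993 | 5.196 | 23.26 | 0.043 | 7.699 | 6.499 | −0.107 |
| 10.00 | 7.635 | 70.11 | 0.006 | 9.772 | 3.214 | 0.236 |
| 14.30 | 16.37 | 220.7 | 0.001 | 12.40 | 1.348 | 0.293 |
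| 20.45 | 41.1 | 763 | 0.000 | 15.74 | 0.49 | 0.206 |

We orthonormalize the vectors (12) in the order given, and then append $g\ln f$ for later use. Table II gives the components $y_1,\dots,y_5$ of $\mathcal P$ along these five directions, so that

$$
\sigma^{-2}=\|\mathcal P\|^2-\sum_{a=1}^4y_a^2 .
$$

As a check, the last column of Table I gives $\sum_jr_j^2=1.29$, in agreement with the fourth row of Table II.

*Table II. Projections, in the units of Table I. The symbol $\perp$ refers to the first four directions.*

| $f_{\rm PT}$/mHz | $\lVert\mathcal P\rVert^2$ | $y_1$ | $y_2$ | $y_3$ | $y_4$ | $y_5$ | $\lVert\mathcal D_\perp\rVert^2$ | $(\mathcal P_\perp,\mathcal D_\perp)$ |
|---|---|---|---|---|---|---|---|---|
| 0.40 | 0.2415 | 0.043 | −0.079 | 0.317 | 0.156 | −0.283 | 0.149 | 0.057 |
| 0.57 | 0.5376 | 0.150 | −0.230 | 0.595 | 0.100 | −0.254 | 0.357 | −0.098 |
| 0.82 | 1.7795 | 0.505 | −0.672 | 0.994 | 0.044 | 0.113 | 3.13 | 0.314 |
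| 1.17 | 8.823 | 1.534 | −1.793 | 1.394 | 0.133 | 0.925 | 10.95 | 3.736 |
| 1.67 | 38.00 | 3.908 | −3.897 | 1.360 | 0.477 | 1.759 | 10.63 | 6.59 |
| 2.39 | 107.95 | 7.825 | −6.218 | 0.416 | 0.794 | 1.567 | 16.5 | −3.34 |
| 3.42 | 186.99 | 11.809 | −6.596 | −0.948 | 0.494 | 0.099 | 60.6 | −4.51 |
| 4.89 | 199.06 | 13.305 | −3.946 | −1.491 | −0.318 | −1.214 | 42.6 | 5.82 |
| 6.99 | 137.36 | 11.397 | −0.265 | −0.968 | −0.761 | −1.239 | 16.4 | −2.28 |
| 10.0 | 65.55 | 7.690 | 1.889 | −0.218 | −0.539 | −0.551 | 17.2 | −4.86 |

The signal adds its own noise. By the triangle inequality, it raises each $\mathcal V_k^{1/2}$ by at most a factor $1+\kappa\Omega_{\rm PT}$, where

$$
\kappa=\max_k\,\mathcal P_k\left(\frac{8.5}{\mathcal V_k}\right)^{1/2}
$$

and we used $\langle w^2\rangle=8.5$. The errors $\sigma$ and $s_f$ grow by at most the same factor.

We declare a detection when the fitted amplitude exceeds four standard errors at any of the ten trial peak frequencies. By the union bound, the asymptotic false-alarm probability is at most $3.2\times10^{-4}$. A signal lies at least five standard errors from zero, and is detected with probability at least 84%, once it exceeds

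$$
\Omega_{\rm th}=\frac{5\sigma}{1-5\sigma\kappa}. \tag{18}
$$

The local 90% interval on $f_{\rm PT}$ has a half-width below 10% once the signal exceeds

$$
\Omega_{10}=\max\left\{\Omega_{\rm th},\ \frac{16.45\,s_f}{1-16.45\,s_f\kappa}\right\}. \tag{19}
$$

*Table III. Reach of Taiji with no Galactic template. Amplitudes are in units of $10^{-12}$ and $\kappa$ is in units of $10^{12}$. The last column also fits a drift of the Galactic sky with frequency.*

| $f_{\rm PT}$/mHz | $\sigma$ | $s_f$ | $\kappa$ | $\Omega_{\rm th}$ | $\Omega_{10}$ | $\Omega_{\rm th}$ with drift |
|---|---|---|---|---|---|---|
| 0.40 | 3.0 | 2.9 | 0.0047 | 16 | 62 | 34 |
| 0.57 | 3.2 | 2.0 | 0.0058 | 18 | 40 | 32 |
| 0.82 | 3.5 | 0.72 | 0.0060 | 19 | 19 | 21 |
| 1.17 | 0.88 | 2.5 | 0.015 | 4.7 | 110 | 8.6 |
| 1.67 | 0.43 | 0.61 | 0.029 | 2.3 | 14 | 3.6 |
| 2.39 | 0.37 | 0.26 | 0.048 | 2.0 | 5.4 | 2.6 |
| 3.42 | 0.59 | 0.14 | 0.060 | 3.6 | 3.6 | 3.6 |
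| 4.89 | 0.49 | 0.17 | 0.051 | 2.8 | 3.3 | 3.6 |
| 6.99 | 0.41 | 0.25 | 0.041 | 2.3 | 5.0 | 2.7 |
| 10.0 | 0.63 | 0.36 | 0.024 | 3.4 | 6.9 | 3.7 |

At every tabulated frequency from 1.17 to 10 mHz, the threshold is below $5\times10^{-12}$. Below 1.2 mHz, where Ref. [4] reports rapidly growing errors, it stays under $2\times10^{-11}$. The requirement for 10% frequency precision improves on $1.1\times10^{-10}$ everywhere except at 1.17 mHz, where amplitude and frequency are nearly degenerate.

The figures of Ref. [4] summarize a whole band, so we also compare on equal terms. For the stationary template analysis we set $V=1$ and replace $g$ in (12) by the four parameter derivatives of Eq. (7), with no priors. At 1.17 mHz this gives $\|\mathcal P\|^2=54.69$, of which 54.27 is absorbed by the nuisance directions. Its error is then about $1.5\times10^{-12}$, against our $0.88\times10^{-12}$.

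Near the foreground peak, therefore, self-calibration is more sensitive than the stationary analysis even when its template is correct. At higher peak frequencies a correct template can do better than our estimator, and there our gain is robustness. Since $V\le8.5$, its advantage on the same data is at most a factor $\sqrt{8.5}=2.9$.

**Departures from the benchmark.** Three effects are small.

- An error of $3\times10^{-4}$ in the optical noise shifts the estimate by at most $3\times10^{-4}\|\Omega_{\rm oms}\|\,\sigma\simeq0.17\sigma$.
- Lowering $b$ to 0.5 raises $\sigma$ by at most about 10%, by Eq. (15).
- A real sky adds odd annual harmonics $o(t)$ to $\tau$, and a traceless part with eigenvalues $\pm q(t)$ to $M$. Neither biases the estimator. The cross terms in $\mathcal V$ vanish by the half-year shift symmetry and by tracelessness, so $V$ increases by $\gamma^2\langle w^2(o^2+q^2)\rangle$. If $o^2+q^2\le0.1$, then $\sigma$ rises by less than 10%.

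The important departure is a sky that changes with frequency. This can arise because source subtraction reaches different distances at different frequencies, and because of $O(x^2)$ corrections to the response. Additional populations in Eq. (5) can describe it.

Alternatively, we can allow $\lambda(f)=\lambda_0+\lambda_1\ln f$. The derivation of Eq. (13) is unchanged except for the extra nuisance direction $g\ln f$, which lowers $\sigma^{-2}$ by $y_5^2$. The last column of Table III shows the result. The threshold remains below $9\times10^{-12}$ from 1.17 to 10 mHz.

An unmodelled change $b\to b[1+\varepsilon(f)]$ produces the first-order bias

$$
\delta\Omega_{\rm PT}=-\sigma^2(\mathcal P_\perp,\varepsilon g). \tag{20}
$$

At 1.17 mHz, Table I gives $|\delta\Omega_{\rm PT}|\le1.2\times10^{-10}\max|\varepsilon|$. A 4% departure of the worst possible shape could thus imitate a signal at threshold.

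A depth that increases with frequency, as might result from removing nearby sources, is much less dangerous. The tail sums $\sum_{i\ge j}r_iu_ig_i$ lie between $-1.55$ and $76$. If $\varepsilon$ is nondecreasing with total rise $\Delta$, summation by parts gives

$$
-5.9\times10^{-11}\Delta\ \le\ \delta\Omega_{\rm PT}\ \le\ 1.2\times10^{-12}\Delta .
$$

At this peak frequency, such a change can hide a signal but can hardly create one.

## IV. Conclusion

Taiji needs neither a spectral template nor a sky map of the Galactic foreground to search for a phase transition. For frequency-independent skies, the missing knowledge reduces exactly to one constant per population. A least-squares fit to the mean and modulated power removes these constants, and for our benchmark it comes within 11% of the Cramér–Rao bound. It reaches $\Omega_{\rm PT}\simeq(2\text{–}5)\times10^{-12}$ for peaks between 1.2 and 10 mHz. For peaks between 2.4 and 10 mHz, it measures the peak frequency to 10% at amplitudes more than fifteen times below the figure quoted in Ref. [4].

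Equations (9) and (10) are exact within the model. The error rates are large-sample results, and the numerical thresholds refer to the benchmark of Sec. II. We have retained the instrumental noise shapes and the power-law ECB background of Ref. [4], and freeing the noise shapes is known to reduce the sensitivity [18]. We have also not established how closely the real Galaxy obeys Eq. (5). Population simulations should next measure the frequency dependence of the modulation, which Eq. (20) converts directly into a bias.
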